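\documentclass{article}
\usepackage[left=3.4cm,right=3.4cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\h}{h_N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{How much analysis does optimal eigenvalue rigidity require?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Claeys, Fahs, Lambert and Webb determined, with the sharp constant, the largest displacement of an eigenvalue from its classical location in a one-cut regular unitary invariant ensemble. We give a short proof of their theorem, for the whole spectrum including the edges.

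The proof uses no Riemann--Hilbert analysis, no asymptotics of orthogonal polynomials and no multiplicative chaos. The maximum principle gives an upper bound for the density of eigenvalues which survives any bounded perturbation of the weight. With this bound, the first loop equation alone yields the exponential moments of the smoothed counting function. A union bound and a second moment computation then give the result.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

The eigenvalues of a large random Hermitian matrix lie very close to deterministic positions. Consider for example the Gaussian Unitary Ensemble, normalized so that the limiting semicircle law lives on $[-1,1]$, and let $\kappa_j$ be the point with semicircle mass $j/N$ to its left. Gustavsson \cite{Gus} showed that a given bulk eigenvalue $\lambda_j$ fluctuates around $\kappa_j$ on the scale $\sqrt{\log N}/N$. By the rigidity theorem of Erd\H{o}s, Yau and Yin \cite{EYY}, no bulk eigenvalue strays further than $N^{-1+o(1)}$. The exact size of the largest displacement was found by Claeys, Fahs, Lambert and Webb \cite{CFLW}:
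\[
\frac{2N}{\log N}\max_{1\le j\le N}\sqrt{1-\kappa_j^2}\,|\lambda_j-\kappa_j|\to1\qquad\text{in probability.}
\]
They proved the corresponding statement for every one-cut regular potential, and our purpose is to give a simpler proof of that theorem.

Let us first describe the existing proofs. In \cite{CFLW}, the lower bound comes from convergence of the exponential of the eigenvalue counting function, or of a smoothed version of it, to Gaussian multiplicative chaos. The necessary exponential moments are Hankel determinants, which are analyzed through Riemann--Hilbert problems. The upper bound needs a further such analysis, for a jump singularity approaching the edge, and the extreme eigenvalues are controlled by the Tracy--Widom limit theorem. The recent work \cite{LY} on the Laguerre ensemble also combines multiplicative chaos with Riemann--Hilbert analysis. Bourgade, Lopatto and Zeitouni \cite{BLZ} avoid Riemann--Hilbert problems and treat all $\beta$-ensembles, but their rigidity theorem concerns bulk indices only. It rests on the local law of Bourgade, Mody and Pain \cite{BMP}, which is derived from the full hierarchy of loop equations, and on the multiplicative chaos criterion of \cite{CFLW}.

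We use none of these results. Our starting point is that a bounded perturbation of the weight changes the one-point function of a unitary ensemble by at most a constant factor, and that an upper bound of the right order for this function, up to and beyond the edges, follows from the maximum principle. This bound controls the error terms in the first loop equation. We obtain an optimal estimate for the \emph{mean} of the Stieltjes transform, under all perturbations of bounded variation at once. Since these means are derivatives of log-Laplace transforms, the estimate also controls the \emph{fluctuations}. Returning to the same loop equation with this information, we read off Gaussian exponential moments. No induction on scales is needed, and the bulk and the edges are covered by the same estimates.

Several of the ingredients have a history. The reduction to the counting function and the union bound over quantiles are from \cite{CFLW}. Computing Laplace transforms from the loop equation of a perturbed ensemble is Johansson's method \cite{Joh}, which is applied to the logarithm of the characteristic polynomial in \cite{BMP,BLZ}. The contour integral which removes the analytic term from this equation is standard, see e.g.\ \cite{APS}. Determinantal variance bounds were combined with the loop equation by Pastur and Shcherbina \cite{PS}. In the plane, loop equations were combined with estimates for perturbed kernels by Ameur, Hedenmalm and Makarov \cite{AHM} and by Lambert \cite{Lam}. Our density bound is a version of the classical Bernstein--Walsh and Nikolskii inequalities for weighted polynomials, see \cite{ST}. Finally, the lower bound uses Kistler's second moment method with finitely many scales \cite{Kis}, with exponential weights as in \cite{Ber,LP}. What we add is the short route from the density bound to the exponential moments.

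\subsection{Main results on eigenvalue rigidity}

Let $\lambda_1\le\dots\le\lambda_N$ have the law $\P$ with density proportional to
\begin{equation}\label{law}
\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_{j}e^{-NV(\lambda_j)}.
\end{equation}
The equilibrium measure $\mu_V$ is the probability measure minimizing $\iint\log|x-y|^{-1}d\mu\,d\mu+\int V d\mu$. We write $U(z)=\int\log|z-\lambda|\,d\mu_V(\lambda)$ and $F(x)=\mu_V((-\infty,x])$.

\begin{assumption}[One-cut regular potential]\label{ass}
The function $V:\R\to\R$ is real analytic and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. The measure $\mu_V$ is supported on $[-1,1]$, with density $\psi_V(x)\sqrt{1-x^2}$, where $\psi_V$ is continuous and positive on $[-1,1]$. For some constant $\ell_V$, the function $\zeta=V-2U-\ell_V$ vanishes on $[-1,1]$ and is strictly positive on $\R\setminus[-1,1]$.
\end{assumption}

These assumptions are in force throughout. Define $\kappa_j\in[-1,1]$ by $F(\kappa_j)=j/N$ for $0\le j\le N$. The following is the main theorem of \cite{CFLW}.

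\begin{theorem}\label{th:rig}
For every $\epsilon>0$,
\[
\lim_{N\to\infty}\P\left[\frac{1-\epsilon}{\pi}\frac{\log N}{N}\le\max_{1\le j\le N}\psi_V(\kappa_j)\sqrt{1-\kappa_j^2}\,|\lambda_j-\kappa_j|\le\frac{1+\epsilon}{\pi}\frac{\log N}{N}\right]=1.
\]
\end{theorem}

As in \cite{CFLW}, it is deduced from a statement about the centered counting function. We set
\[
\nu_N=\sum_{j=1}^N\delta_{\lambda_j}-N\mu_V,\qquad \h(x)=\pi\,\nu_N((-\infty,x]).
\]
This differs from the normalization in \cite{CFLW} by a factor $\sqrt2$.

\begin{theorem}\label{th:max}
Both $\sup_\R\h/\log N$ and $\sup_\R(-\h)/\log N$ converge to $1$ in probability.
\end{theorem}

\begin{remark}
In \cite{CFLW}, $V$ is also required to extend analytically to a horizontal strip and to grow there. We do not need this. On the other hand, we do not recover the finer results of that paper on multiplicative chaos and on Fisher--Hartwig asymptotics. \hfill$\blacksquare$
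\end{remark}

\subsection{Main results on exponential moments}\label{sec:moments}

We now state the three estimates on which these theorems rest. Throughout, $z=x+i\eta$. For $z\notin[-1,1]$ let
\[
g(z)=\int\frac{d\mu_V(\lambda)}{z-\lambda},\qquad s(z)=\sqrt{z^2-1},\qquad \omega_z=z-s(z),
\]
with $s(z)\sim z$ at infinity. The map $z\mapsto\omega_z$ is conformal onto the punctured unit disk, and $2z=\omega_z+\omega_z^{-1}$. The functions $|s(z)|$ and $|\omega_z|$ extend continuously to $\C$. It is classical \cite{DKM} that $\psi_V$ is analytic near $[-1,1]$ and that, there,
\begin{equation}\label{r}
r(z):=V'(z)-2g(z)=2\pi\psi_V(z)s(z).
\end{equation}
Fix $\delta>0$ so small that $V$ and $\psi_V$ are analytic, and $\psi_V\neq0$, in a neighborhood of the filled ellipse $\Omega=\{|\omega_z|\ge e^{-3\delta}\}$. Put
\[
\Omega_+=\Omega\cap\{\eta>0\},\qquad J=[-b,b],\qquad b=\cosh(\delta/2).
\]
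Since $|s(z)|^2=|z-1||z+1|$, the function $|s(x+i\eta)|$ increases with $\eta>0$, and for $z,w\in\Omega$ we have
\begin{equation}\label{elem}
|s(z)|\ge|\eta|^{1/2},\quad |s(w)|\le|s(z)|+C|z-w|^{1/2},\quad |r(z)|\asymp|s(z)|,\quad|\Im g(z)|\le C|s(z)|.
\end{equation}
The last bound follows from \eqref{r} and $|\Im V'(z)|\le C|\eta|$.

The first estimate confines the spectrum. It is proved in Section \ref{sec:density}.

\begin{proposition}\label{pr:conf}
With probability tending to one, $\max_j|\lambda_j|\le1+(\log N/N)^{2/3}$.
\end{proposition}

We may therefore condition on all eigenvalues lying in $J$. More generally, let $\F_T$ be the set of real $f\in C^1(J)$ with $\int_J|f'|\le T$, and let $\P_f$ be the law with density proportional to \eqref{law} times $\prod_je^{f(\lambda_j)}\1_J(\lambda_j)$. Thus $\P_0$ is the conditioned law, and $\P-\P_0\to0$ in total variation. Define
\[
S(z)=\int\frac{d\nu_N(\lambda)}{z-\lambda}.
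\]
The second estimate is a local law for the perturbed ensembles. It is proved in Section \ref{sec:loop}.

\begin{theorem}\label{th:local}
For every $T>0$ there is a constant $C$ such that, for $N$ large enough, all $f\in\F_T$ and all $z$ with $\eta>0$,
\[
\E_f\,e^{T\eta|S(z)|}\le C.
\]
\end{theorem}

The Poisson extension of $\h$ to the upper half-plane is
\[
\h(z)=-\int\arg(z-\lambda)\,d\nu_N(\lambda),\qquad\arg(z-\lambda)\in(0,\pi).
\]
In particular $\h(z)\le\sup_\R\h$. Its limiting covariance is
\[
\Sigma(z,w)=\frac12\log\left|\frac{1-\omega_z\omega_w}{1-\omega_z\overline{\omega_w}}\right|.
\]
This is the content of the third estimate, which is proved in Section \ref{sec:laplace}.

\begin{theorem}\label{th:laplace}
Fix $n$ and $T$. Let $z_k=x_k+i\eta_k\in\Omega_+$ and $t_k\in[-T,T]$ for $1\le k\le n$, and suppose that
\[
L:=N\,\min_k\eta_k\,\min_k|s(z_k)|\ge1 .
\]
Then, uniformly in these parameters,
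\[
\log\E_0\exp\Big(\sum_kt_k\h(z_k)\Big)=\frac12\sum_{j,k}t_jt_k\Sigma(z_j,z_k)+\O\Big(1+\frac{\log N}{L}\Big).
\]
If $\sum_{k:\,x_k=x}t_k=0$ for every $x$, the error term improves to $\O(\max_k\sqrt{\eta_k}+L^{-1}\log N)$.
\end{theorem}

To see the logarithmic structure of $\Sigma$, note that $2z=\omega_z+\omega_z^{-1}$ gives
\begin{equation}\label{jouk}
\frac{\omega_z-\omega_w}{z-w}=-\frac{2\omega_z\omega_w}{1-\omega_z\omega_w}.
\end{equation}
Applying this with $\overline w$ in place of $w$, we get
\begin{equation}\label{cov}
\Sigma(z,w)=\frac12\log\frac1{|z-\overline w|}+\frac12\log\frac{|1-\omega_z\omega_w|\,|\omega_z-\overline{\omega_w}|}{2|\omega_z\omega_w|}.
\end{equation}
The last term is bounded above on $\Omega_+^2$. It also extends continuously to $z,w\in[-\frac12,\frac12]+i[0,1]$, because $\omega_z$ extends continuously to this rectangle with $\Im\omega_z<0$.

\subsection{Outline of the article}

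Sections \ref{sec:extreme} and \ref{sec:rigidity} prove Theorems \ref{th:max} and \ref{th:rig}, taking the three estimates of Section \ref{sec:moments} for granted. Sections \ref{sec:density}--\ref{sec:laplace} prove those estimates, in order. Apart from \eqref{r}, the only facts we quote from random matrix theory are the determinantal formulas \eqref{chris}--\eqref{var} and the large deviation bound \eqref{ldp}.

We always take $N$ large. The constants $c,C>0$ may depend on $V$ and on fixed parameters such as $n$ and $T$, but not on $N$, $f$ or the points under consideration. We write $A\asymp B$ for $cB\le A\le CB$. ``With high probability'' means with probability tending to one.

\section{Extreme values of the eigenvalue counting function}\label{sec:extreme}

In this section we prove Theorem \ref{th:max}. We may work under $\P_0$. For the treatment of the edges, we also show that $\h$ is smaller on the set
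\[
\mathcal E_N=\big\{x\in\R:\ N\min(F(x),1-F(x))\le2\log^2N\big\}.
\]

\subsection{The upper bound}

\begin{proposition}\label{pr:ub}
For every $\epsilon>0$, with high probability,
\[
\sup_\R|\h|\le(1+\epsilon)\log N\qquad\text{and}\qquad\sup_{\mathcal E_N}|\h|\le\epsilon\log N.
\]
\end{proposition}

\begin{proof}
Let $x\in[-1,1]$ and choose $z=x+i\eta$ with $N\eta|s(z)|=\sqrt{\log N}$. By \eqref{elem}, $\eta\ge c/N$ and $\eta\to0$, so $z\in\Omega_+$.

We first compare $\h(x)$ with $\h(z)$. With $\vartheta=\arg(z-\lambda)$, we have
\[
\h(x)-\h(z)=\int(\vartheta-\pi\1_{\vartheta>\pi/2})\,d\nu_N,\qquad \eta S(z)=\int(\sin\vartheta\cos\vartheta-i\sin^2\vartheta)\,d\nu_N.
\]
Now $|\vartheta-\pi\1_{\vartheta>\pi/2}-\sin\vartheta\cos\vartheta|\le\pi\sin^2\vartheta$ on $(0,\pi)$, and $|\nu_N|\le\nu_N+2N\mu_V$. Hence, by \eqref{elem},
\[
|\h(x)-\h(z)|\le C\eta|S(z)|+CN\eta|\Im g(z)|\le C\eta|S(z)|+C\sqrt{\log N}.
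\]
Fix $t\in\R$ and let $f(\lambda)=-t\arg(z-\lambda)$, which belongs to $\F_{\pi|t|}$. Then
\[
\E_0e^{t\h(x)}\le e^{C\sqrt{\log N}}\;\E_0e^{t\h(z)}\;\E_fe^{C\eta|S(z)|}\le N^{t^2/4+o(1)}.
\]
Here the last expectation is bounded by Theorem \ref{th:local}, and we used Theorem \ref{th:laplace} with $\Sigma(z,z)\le\frac12\log N+C$, which follows from \eqref{cov}. Taking $t=\pm2\alpha$, we obtain for each fixed $\alpha>0$
\begin{equation}\label{tail}
\P_0\big[|\h(x)|\ge\alpha\log N\big]\le N^{-\alpha^2+o(1)},\qquad\text{uniformly in }x\in[-1,1].
\end{equation}

On $[\kappa_{j-1},\kappa_j]$ we have $\h(\kappa_{j-1})-\pi\le\h\le\h(\kappa_j)+\pi$. Outside $[-1,1]$ we have $|\h|\le|\h(\kappa_0)|$ on the left and $|\h|\le|\h(\kappa_N)|$ on the right. So it suffices to sum \eqref{tail} over $N+1$ quantiles for the first claim, and over $\O(\log^2N)$ quantiles for the second.
\end{proof}

\subsection{The lower bound}

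\begin{proposition}\label{pr:lb}
For every $\alpha<1$, with high probability, $\sup_\R\h\ge\alpha\log N$ and $\sup_\R(-\h)\ge\alpha\log N$.
\end{proposition}

\begin{proof}
We use only Theorem \ref{th:laplace}, which is unchanged if $\h$ is replaced by $-\h$, so it is enough to consider $\h$. Fix $0<\gamma<1$, $0<\epsilon<(1-\gamma^2)/4$ and an integer $n\ge2$. For $|x|\le\frac12$ and $1\le k\le n$ put
\[
a=\frac{\log N}{n+1},\qquad\eta_k=e^{-ka},\qquad X_k(x)=\h(x+i\eta_k),\qquad Y(x)=X_n(x)-X_1(x).
\]
For these points $L\ge ce^{a}$, so $L^{-1}\log N\to0$. Write $\langle X_j(x),X_k(y)\rangle=\Sigma(x+i\eta_j,y+i\eta_k)$, and extend this notation bilinearly. By \eqref{cov},
\begin{equation}\label{bracket}
\langle X_j(x),X_k(y)\rangle=-\tfrac12\log\max(|x-y|,\eta_j,\eta_k)+\O(1).
\end{equation}
Let $W(x)=e^{2\gamma Y(x)}/\E_0e^{2\gamma Y(x)}$. If $G$ is a linear combination of at most two of the variables $X_k(y)$, with bounded coefficients, Theorem \ref{th:laplace} gives
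\begin{equation}\label{gauss}
\E_0\big[W(x)e^{G}\big]=\exp\big(2\gamma\langle Y(x),G\rangle+\tfrac12\langle G,G\rangle+\O(1)\big).
\end{equation}
Define
\[
A(x)=\bigcap_{k=1}^n\big\{|X_k(x)-\gamma(k-1)a|\le\epsilon a\big\},\qquad Z=\int_{-1/2}^{1/2}W(x)\1_{A(x)}\,dx.
\]
We will show that $\E_0Z\to1$ and $\E_0Z^2\le1+o(1)$. Then $\P_0[Z>0]\ge(\E_0Z)^2/\E_0Z^2\to1$. If $Z>0$, some $A(x)$ occurs, and so
\[
\sup_\R\h\ge X_n(x)\ge\frac{\gamma(n-1)-\epsilon}{n+1}\log N.
\]
The claim follows by taking $\gamma$ close to $1$ and $n$ large.

\smallskip
\underline{First moment.} By \eqref{bracket} and \eqref{gauss}, for fixed $t$,
\[
\E_0\big[W(x)e^{t(X_k(x)-\gamma(k-1)a)}\big]\le Ce^{t^2ka/4}.
\]
Markov's inequality with $t=\pm2\epsilon/n$ gives $\E_0[W(x)\1_{A(x)^c}]\le Ce^{-\epsilon^2a/n}$. Thus $\E_0Z\to1$.

\smallskip
\underline{Second moment, $|x-y|\ge\eta_1$.} Here we drop the indicators. By the last sentence of Theorem \ref{th:laplace},
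\[
\E_0[W(x)W(y)]=\exp\big(4\gamma^2\langle Y(x),Y(y)\rangle+o(1)\big).
\]
The bracket is bounded, by \eqref{bracket}. For fixed $x\ne y$ it tends to zero, because its four terms have a common limit by \eqref{cov}. By dominated convergence, these pairs contribute at most $1+o(1)$ to $\E_0Z^2$.

\smallskip
\underline{Second moment, $|x-y|<\eta_1$.} Let $k\in\{2,\dots,n\}$ be the smallest index with $\eta_k\le|x-y|$, and let $k=n$ if there is none. In both cases $|x-y|<\eta_{k-1}$. Put $G=2\gamma(X_n(y)-X_k(y))$. By \eqref{bracket},
\[
\langle Y(x),G\rangle=\O(1),\qquad\tfrac12\langle G,G\rangle=\gamma^2(n-k)a+\O(1),\qquad\E_0e^{2\gamma Y(y)}\asymp e^{\gamma^2(n-1)a}.
\]
On $A(y)$ we have $2\gamma Y(y)\le G+2\gamma^2(k-1)a+4\epsilon a$. Therefore, by \eqref{gauss},
\[
\E_0\big[W(x)W(y)\1_{A(y)}\big]\le Ce^{\gamma^2(k-1)a+4\epsilon a}.
\]
The pairs with a given $k$ have area at most $2e^{-(k-1)a}$. Their total contribution is thus at most $C\sum_{k=2}^ne^{-(1-\gamma^2)(k-1)a+4\epsilon a}$, which tends to zero by the choice of $\epsilon$.
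\end{proof}

Propositions \ref{pr:ub} and \ref{pr:lb} together prove Theorem \ref{th:max}.

\section{Eigenvalue rigidity}\label{sec:rigidity}

We now prove Theorem \ref{th:rig}. Almost surely the eigenvalues are distinct, so that
\begin{equation}\label{hlambda}
\h(\lambda_j)=\pi N\big(F(\kappa_j)-F(\lambda_j)\big).
\end{equation}
The function $\h$ vanishes at $\pm\infty$, jumps up by $\pi$ at each eigenvalue and is non-increasing elsewhere. Hence $\max_j|\h(\lambda_j)|$ is within $\pi$ of $\sup_\R|\h|$. Put $d_j=\pi NF'(\kappa_j)|\lambda_j-\kappa_j|$. By Theorem \ref{th:max}, it is enough to show that with high probability
\begin{equation}\label{goal}
d_j=|\h(\lambda_j)|+o(\log N)\qquad\text{uniformly in }j.
\end{equation}

By Propositions \ref{pr:conf} and \ref{pr:ub}, there is a deterministic sequence $\epsilon_N\to0$, with $\epsilon_N\ge2/\log N$, such that with high probability
\[
\sup_\R|\h|\le2\log N,\qquad\sup_{\mathcal E_N}|\h|\le\epsilon_N^2\log N,\qquad\max_j|\lambda_j|\le1+(\log N/N)^{2/3}.
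\]
We argue on this event. Write $\hat\jmath=\min(j,N-j)$. If $\hat\jmath\le\log^2N$, then $\lambda_j\in\mathcal E_N$ by \eqref{hlambda}, so $|\h(\lambda_j)|\le\epsilon_N^2\log N$. Also, since the equilibrium density vanishes like a square root,
\begin{equation}\label{chi}
F'=\big(F(1-F)\big)^{1/3}\chi(F)\quad\text{on }[-1,1]
\end{equation}
for a continuous positive function $\chi$ on $[0,1]$.

\smallskip
\textbf{Case 1: $\hat\jmath\ge\epsilon_N\log N$.} Whether or not $\hat\jmath\le\log^2N$, we have $|\h(\lambda_j)|\le\epsilon_N\hat\jmath$. By \eqref{hlambda}, $\lambda_j\in(-1,1)$, and between $\lambda_j$ and $\kappa_j$ both $F$ and $1-F$ vary by a factor $1+\O(\epsilon_N)$. By \eqref{chi}, $F'=(1+o(1))F'(\kappa_j)$ on this interval, uniformly in $j$. The mean value theorem gives $d_j=(1+o(1))|\h(\lambda_j)|$.

\smallskip
\textbf{Case 2: $\hat\jmath<\epsilon_N\log N$.} By \eqref{hlambda} and the bound on $\max_j|\lambda_j|$, the points $\lambda_j$ and $\kappa_j$ lie within $C(\log N/N)^{2/3}$ of the same edge. By \eqref{chi}, $F'(\kappa_j)\le C(\epsilon_N\log N/N)^{1/3}$. Hence $d_j\le C\epsilon_N^{1/3}\log N$, while $|\h(\lambda_j)|\le\epsilon_N^2\log N$.

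\smallskip
In both cases \eqref{goal} holds, and Theorem \ref{th:rig} follows. \qed

\section{An upper bound for the one-point function}\label{sec:density}

It remains to prove the estimates of Section \ref{sec:moments}. In this section we consider either $\P$, in which case we set $I=\R$ and $f=0$, or $\P_f$ with $f\in\F_T$, in which case $I=J$. The eigenvalues form a determinantal process whose kernel $K$ is that of the orthogonal projection in $L^2(I)$ onto $\{p\,e^{(f-NV)/2}:\deg p<N\}$, see e.g.\ \cite{Deift}. In particular, the one-point function, normalized to have mass $N$, is
\begin{equation}\label{chris}
\rho(x)=K(x,x)=\max_{\deg p<N,\ p\ne0}\frac{|p(x)|^2e^{f(x)-NV(x)}}{\int_I|p|^2e^{f-NV}}.
\end{equation}
Moreover, for bounded real $\varphi$,
\begin{equation}\label{var}
\operatorname{Var}\sum_j\varphi(\lambda_j)=\operatorname{Tr}(\varphi^2K)-\operatorname{Tr}\big((K\varphi K)^2\big)\le\int_I\varphi^2\rho.
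\end{equation}

Introduce the function
\[
m(z)=\big|1-\omega_z^2+N^{-1/3}\big|.
\]
It is continuous on $\C$, since the two boundary values of $\omega_z$ on $[-1,1]$ are conjugate. We have $1-\omega_z^2=2\omega_zs(z)$ and $\Re(1-\omega_z^2)\ge0$, so
\begin{equation}\label{m}
N^{-1/3}\le m\le3\quad\text{on }\C,\qquad m\asymp|s|+N^{-1/3}\quad\text{on }\Omega.
\end{equation}

\begin{lemma}\label{le:density}
For all $x\in I$, we have $\rho(x)\le CNm(x)e^{-N\zeta(x)}$.
\end{lemma}

\begin{proof}
The oscillation of $f$ is at most $T$, so by \eqref{chris} we may assume $f=0$. Let $p\neq0$ have degree less than $N$, and set
\[
\Phi(z)=|p(z)|^2e^{-2NU(z)-N\ell_V}/m(z).
\]
This function is continuous on $\C$, is subharmonic off $[-1,1]$ and vanishes at infinity. It therefore attains its maximum at some $x_0\in[-1,1]$.

Let $\tau=1/(Nm(x_0))\le N^{-2/3}$. On the disk $|z-x_0|\le\tau$, \eqref{elem} and \eqref{m} give $|s(z)|\le Cm(x_0)$ and $m(z)\le Cm(x_0)$. Extend $\zeta$ to $\Omega$ as $\Re V-2U-\ell_V$. It vanishes at $x_0$, and off $[-1,1]$ its gradient has length $|r|\le C|s|$. So $N|\zeta|\le C$ on the disk. Consequently the analytic function $q=p^2e^{-NV}$ satisfies, on the disk,
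\[
|q|=\Phi\,m\,e^{-N\zeta}\le C\Phi(x_0)m(x_0)=C|q(x_0)|.
\]
By Cauchy's estimate for $q'$, we have $|q(x)|\ge\frac12|q(x_0)|$ for $|x-x_0|\le c\tau$. Hence
\[
\int_I|p|^2e^{-NV}\ge c\tau|q(x_0)|=c\,\Phi(x_0)/N.
\]
On the other hand, $|p(x)|^2e^{-NV(x)}\le\Phi(x_0)m(x)e^{-N\zeta(x)}$ for every real $x$. The lemma follows from \eqref{chris}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:conf}]
On $J\setminus[-1,1]$ we have $\zeta'=r$, so \eqref{r} gives $\zeta(x)\ge c(|x|-1)^{3/2}$ there. For $|x|\ge b$, Assumptions \ref{ass} give $\zeta(x)\ge c\log(1+|x|)$. By Lemma \ref{le:density} and \eqref{m}, the expected number of eigenvalues with $|\lambda_j|>1+(\log N/N)^{2/3}$ is at most
\[
CN\int_{(\log N/N)^{2/3}}^\infty\sqrt y\,e^{-cNy^{3/2}}dy+CN\int_b^\infty(1+x)^{-cN}dx,
\]
which tends to zero.
\end{proof}

\section{The loop equation and the local law}\label{sec:loop}

In this section we prove Theorem \ref{th:local}. Fix $T$, let $f\in\F_T$, and let $\rho$ be the one-point function of $\P_f$. Put $u(z)=\E_fS(z)$, so that $\int_J\rho(\lambda)(z-\lambda)^{-1}d\lambda=Ng(z)+u(z)$. We denote divided differences by $G[z,w]=(G(z)-G(w))/(z-w)$.

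\subsection{The loop equation}

Let $\mathsf p$ be the density of the unordered eigenvalues under $\P_f$, and let $z\in\Omega\setminus J$. Integrate $\sum_j\partial_{\lambda_j}\big(\mathsf p/(z-\lambda_j)\big)$ over $J^N$. Since
\[
\sum_j\frac1{(z-\lambda_j)^2}+\sum_{i\ne j}\frac2{(z-\lambda_j)(\lambda_j-\lambda_i)}=\Big(\sum_j\frac1{z-\lambda_j}\Big)^2,
\]
the result is
\[
\E_f\big(Ng(z)+S(z)\big)^2+\int_J\frac{f'(\lambda)-NV'(\lambda)}{z-\lambda}\rho(\lambda)\,d\lambda=B(z):=\frac{\rho(b)}{z-b}-\frac{\rho(-b)}{z+b}.
\]
Substitute $V'(\lambda)=V'(z)-(z-\lambda)V'[z,\lambda]$, and use $g^2-V'g=(r^2-V'^2)/4$. We obtain
\begin{equation}\label{loop}
r(z)u(z)=H(z)+\frac1N\Big(\E_f[S(z)^2]+\int_J\frac{f'(\lambda)\rho(\lambda)}{z-\lambda}\,d\lambda-B(z)\Big),
\end{equation}
where $H(z)=\frac N4(r(z)^2-V'(z)^2)+\int_JV'[z,\lambda]\rho(\lambda)d\lambda$. By \eqref{r}, $H$ is analytic in a neighborhood of $\Omega$, and we will not use its formula again. By Lemma \ref{le:density}, $\rho(\pm b)\le C$, so
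\begin{equation}\label{B}
|B(z)|\le C/\operatorname{dist}(z,J).
\end{equation}
Separating the mean of $S$ from its fluctuation, we can also write \eqref{loop} as
\begin{equation}\label{loop2}
ru=H+\frac{u^2+R}N,\qquad |R(z)|\le\int_J\frac{\rho(\lambda)\,d\lambda}{|z-\lambda|^2}+T\sup_{\lambda\in J}\frac{\rho(\lambda)}{|z-\lambda|}+|B(z)|,
\end{equation}
where we applied \eqref{var} to the real and imaginary parts of $(z-\lambda)^{-1}$.

\subsection{Estimates away from the spectrum}

The large deviation principle for the empirical measure \cite[Theorem 2.6.1]{AGZ} implies that, for every bounded continuous $\varphi$ and every $\epsilon>0$, there is $c>0$ such that for large $N$
\begin{equation}\label{ldp}
\P\Big[\Big|\int\varphi\,d\nu_N\Big|>\epsilon N\Big]\le e^{-cN^2}.
\end{equation}

\begin{lemma}\label{le:macro}
We have $|H|\le C$ on $\Omega$, and $|u(z)|\le C|z|^{-2}$ on the closure of $\C\setminus\Omega$.
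\end{lemma}

\begin{proof}
For $k=1,2,3$ let $\Gamma_k$ be the ellipse $|\omega_z|=e^{-k\delta}$ and let $M_k=\max_{\Gamma_k}|u|$. These ellipses surround $J$, and $\Gamma_3=\partial\Omega$. The density of $\P_f$ with respect to $\P$ is at most $2e^{TN}$, and the functions $u/N$ are equicontinuous on $\Gamma_1$. So \eqref{ldp} gives $M_1=o(N)$, uniformly in $f\in\F_T$.

By Lemma \ref{le:density}, $\rho\le CN$, and hence $|R|\le CN$ on $\Gamma_2\cup\Gamma_3$. The function $su$ is analytic off $J$ and vanishes at infinity, because $u(z)=\O(z^{-2})$. Thus, for $z\in\Gamma_3$, Cauchy's formula, \eqref{r} and \eqref{loop2} give
\[
s(z)u(z)=\frac1{2\pi i}\oint_{\Gamma_2}\frac{s(w)u(w)}{z-w}\,dw=\frac1{2\pi i}\oint_{\Gamma_2}\frac{u(w)^2+R(w)}{2\pi N\psi_V(w)}\frac{dw}{z-w}.
\]
The term $H/\psi_V$ has dropped out because it is analytic inside $\Gamma_2$. By Hadamard's three circles theorem in the variable $\omega_z$, we have $M_2^2\le M_1M_3$. Therefore
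\[
M_3\le C+CM_2^2/N\le C+o(1)M_3,
\]
and so $M_3\le C$. Now \eqref{loop2} shows that $|H|\le C$ on $\Gamma_3$. Both claims follow from the maximum principle, applied to $H$ inside $\Gamma_3$ and to $z^2u$ outside.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}}

\underline{Step 1: a quadratic inequality.} For $z\in\Omega_+$ write $L(z)=N\eta|s(z)|$. By Lemma \ref{le:density}, \eqref{elem} and \eqref{m}, for $\lambda\in J$,
\[
\rho(\lambda)\le CN\big(m(z)+|z-\lambda|^{1/2}\big)\le CNm(z)\big(|z-\lambda|/\eta\big)^{1/2}.
\]
Inserting this in \eqref{loop2} gives $|R(z)|\le CNm(z)/\eta$. Moreover,
\[
N\eta\,m(z)\le C\big(L(z)+N^{2/3}\eta\big)\le C(1+L(z)),\qquad N\eta^2\le CL(z),
\]
because $N\eta^{3/2}\le L(z)$. Multiplying \eqref{loop2} by $N\eta^2$ and using Lemma \ref{le:macro}, we find
\[
|\eta u|\,|N\eta r-\eta u|\le C_1(1+L)\qquad\text{on }\Omega_+.
\]
Put $\Lambda(z)=\eta|u(z)|$. Since $c_0|s|\le|r|\le C_0|s|$, it follows that
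\begin{equation}\label{quad}
\Lambda(c_0L-\Lambda)\le C_1(1+L)\qquad\text{and}\qquad\Lambda(\Lambda-C_0L)\le C_1(1+L).
\end{equation}

\underline{Step 2: the mean.} We claim that
\begin{equation}\label{mean}
|u(z)|\le C/\eta\qquad\text{whenever }\eta>0.
\end{equation}
Outside $\Omega$ this follows from Lemma \ref{le:macro}. The same lemma lets us fix a constant $C_2\ge2C_1/c_0$ such that $\Lambda\le C_2$ on the upper half of $\partial\Omega$. Suppose that $z\in\Omega_+$ and $\Lambda(z)>C_2$. By continuity, $\Lambda(z')=C_2$ at some $z'\in\Omega_+$ vertically above $z$. The first inequality in \eqref{quad} gives $C_1L(z')\le C_1+C_2^2$. As $L$ increases along vertical lines, $L(z)\le L(z')\le C$. The second inequality in \eqref{quad} then gives $\Lambda(z)\le C$. This proves \eqref{mean}.

\smallskip
\underline{Step 3: from the mean to exponential moments.} So far $T$ was arbitrary, so \eqref{mean} also holds on $\F_{T+2\pi T}$. Let $\xi\in\{\pm2T,\pm2iT\}$ and $\varphi(\lambda)=\Re\big(\xi\eta/(z-\lambda)\big)$. Then $\int_J|\varphi'|\le2\pi T$, and hence
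\[
\log\E_fe^{\Re(\xi\eta S(z))}=\int_0^1\E_{f+\theta\varphi}\big[\Re(\xi\eta S(z))\big]\,d\theta\le C.
\]
Since $T\eta|S(z)|\le\max_\xi\Re(\xi\eta S(z))$, summing over the four values of $\xi$ proves the theorem. \qed

\section{Asymptotics of exponential moments}\label{sec:laplace}

Finally, we prove Theorem \ref{th:laplace}. We keep the notation of Section \ref{sec:loop} and take
\[
f(\lambda)=-\sum_kt_k\arg(z_k-\lambda),\qquad f'(\lambda)=\sum_k\frac{t_k}{2i}\Big(\frac1{z_k-\lambda}-\frac1{\overline{z_k}-\lambda}\Big).
\]
Then $f\in\F_{\pi nT}$ and $\int f\,d\nu_N=\sum_kt_k\h(z_k)$. Let $\eta_*=\min_k\eta_k$. Since $L\ge1$, we have $\eta_*\ge c/N$. Let $z\in\Omega_+$ be equal to, or vertically above, one of the points $z_j$. Then $\eta\ge\eta_*$ and $N\eta_*|s(z)|\ge L$.

\smallskip
\underline{Step 1: solving the loop equation.} By partial fractions,
\[
\int_J\frac{f'(\lambda)\rho(\lambda)}{z-\lambda}\,d\lambda=-\sum_k\frac{t_k}{2i}\Big((Ng+u)[z,z_k]-(Ng+u)[z,\overline{z_k}]\Big).
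\]
Let $w$ be $z_k$ or $\overline{z_k}$. By \eqref{mean} and $u(\overline w)=\overline{u(w)}$, we have $|u[z,w]|\le C/(\eta\eta_*)$. This is immediate if $|z-w|\ge\eta/2$, and otherwise it follows from Cauchy's estimate for $u'$. Also $\E_f|S(z)|^2\le C/\eta^2$ by Theorem \ref{th:local}, $|B(z)|\le C/\eta$ by \eqref{B}, and $|H(z)|\le C$ by Lemma \ref{le:macro}. Thus \eqref{loop} becomes
\[
r(z)u(z)=-\sum_k\frac{t_k}{2i}\big(g[z,z_k]-g[z,\overline{z_k}]\big)+\O\Big(1+\frac1{N\eta\eta_*}\Big).
\]
The divided differences of $V'$ and $\psi_V$ are bounded on $\Omega$, so \eqref{r} gives $g[z,w]=-\pi\psi_V(z)s[z,w]+\O(1)$. By \eqref{jouk} and $\partial_z\omega_z=-\omega_z/s(z)$,
\[
s[z,w]=1+\frac{2\omega_z\omega_w}{1-\omega_z\omega_w}=1+2s(z)\,\partial_z\log(1-\omega_z\omega_w).
\]
Hence $g[z,w]=-r(z)\,\partial_z\log(1-\omega_z\omega_w)+\O(1)$. Dividing by $r(z)$ and using \eqref{elem}, we arrive at
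\begin{equation}\label{u}
u(z)=\sum_k\frac{t_k}{2i}\,\partial_z\log\frac{1-\omega_z\omega_{z_k}}{1-\omega_z\overline{\omega_{z_k}}}+\O\Big(\frac1{\sqrt\eta}+\frac1{L\eta}\Big).
\end{equation}

\underline{Step 2: integration in $\eta$.} Define
\[
D(z)=\E_f\h(z)-\sum_kt_k\Sigma(z,z_k).
\]
We have $\partial_\eta\h(z)=-\Re S(z)$, and $\partial_\eta\Re G=-\Im G'$ for analytic $G$. So the real part of \eqref{u} says that
\[
|\partial_\eta D(z)|\le C\Big(\frac1{\sqrt\eta}+\frac1{L\eta}\Big).
\]
Let $z^*$ be the point of $\partial\Omega$ vertically above $z_j$. Then $\Sigma(z^*,z_k)=\O(1)$, since $|\omega_{z^*}|=e^{-3\delta}$. Also $\E_f\h(z^*)=\O(1)$, as one sees by integrating the bound $|u(z)|\le C|z|^{-2}$ of Lemma \ref{le:macro} vertically from $z^*$ to infinity, where $\h$ vanishes. Integrating $\partial_\eta D$, we conclude that
\begin{equation}\label{D}
D(z_j)=\O\Big(1+\frac{\log N}L\Big),\qquad D(z_j)-D(z_l)=\O\Big(\max_k\sqrt{\eta_k}+\frac{\log N}L\Big)\quad\text{if }x_j=x_l.
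\end{equation}

\underline{Step 3: integration in the coefficients.} For $\theta\in[0,1]$, let $D_\theta$ be the function $D$ associated with the coefficients $\theta t_k$. It satisfies \eqref{D} uniformly in $\theta$, and
\begin{align*}
\log\E_0\exp\Big(\sum_jt_j\h(z_j)\Big)&=\int_0^1\sum_jt_j\,\E_{\theta f}\h(z_j)\,d\theta\\
&=\frac12\sum_{j,k}t_jt_k\Sigma(z_j,z_k)+\int_0^1\sum_jt_jD_\theta(z_j)\,d\theta.
\end{align*}
The first bound in \eqref{D} gives the first claim of Theorem \ref{th:laplace}. If the coefficients on each vertical line sum to zero, then $\sum_jt_jD_\theta(z_j)$ is a bounded linear combination of the differences in \eqref{D}, which gives the second claim. \qed

\end{document}
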